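\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\one}{\mathbf{1}}

\title{A short proof that $K$ does not imply Bernoulli\\ in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kanigowski, Rodriguez Hertz and Vinhage proved that certain skew products on
$\T^4$, with a hyperbolic toral automorphism in the base and a Kochergin flow
in the fiber, are $K$ but not Bernoulli. We give a short elementary proof.
Resampling a small proportion of the coordinates of a Bernoulli shift produces
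self-joinings which are close to the diagonal and have a spectral gap. A second
moment estimate shows that the skew products have no such self-joinings. No
Ornstein theory is used. The proof applies whenever the singularity of the roof
has exponent in $(1/2,1)$, where the original required $(99/100,1)$.
\end{abstract}

\section{Introduction}

An automorphism of a probability space is \emph{Bernoulli} if it is isomorphic
to the shift of an i.i.d.\ process, and it is $K$ if all its non-trivial factors
have positive entropy. The first property implies the second. Ornstein
\cite{Orn} showed that the converse fails, and Feldman \cite{Fel} and Kalikow
\cite{Kal} found counterexamples among skew products. Smooth counterexamples
were given by Katok \cite{Kat} and Rudolph \cite{Rud}. They have the form
\begin{equation}\label{skew}
T(x,y)=(Ax,K_{\vphi(x)}y),
\end{equation}
with $A$ an Anosov map, $(K_t)$ a flow and $\vphi$ a real function, and they
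have dimension at least five. On surfaces the two properties coincide, by the
work of Pesin \cite{Pes}. Dimension four was settled by Kanigowski, Rodriguez
Hertz and Vinhage \cite{KRV}, who took for $(K_t)$ a Kochergin flow \cite{Koc}
and for $\vphi$ a function of non-zero mean.

Several related systems have since been shown to be Bernoulli. For $\vphi$ of
zero mean, Dong and Kanigowski \cite{DK} treated fibers such as typical
translation flows, and Nowak \cite{Now} treated Kochergin flows with a weak
singularity. For $\vphi$ of non-zero mean and exponentially mixing fibers, see
\cite{DKR,DQ}. We know of no proof of the theorem of \cite{KRV} other than the
original one. The purpose of this paper is to give a simpler one.

\subsection{Statement of the Main Result}

Write $\lambda$ for Lebesgue measure on $\T=\R/\Z$ or on $\T^2$, and
$\|\theta\|$ for the distance from $\theta\in\T$ to $0$. Let $A$ be a hyperbolic
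automorphism of $\T^2$. Let $\vphi:\T^2\to\R$ be smooth, with mean
$\bar\vphi\neq0$, and suppose that no continuous $\psi$ satisfies
\begin{equation}\label{cob}
\psi\circ A-\psi=\vphi-\bar\vphi .
\end{equation}
Let $(K_t)$ be the special flow over the rotation by $\alpha$, under a positive
roof $f\in C^2(\T\setminus\{0\})$ for which
\begin{equation}\label{roof}
f(\theta)\|\theta\|^{1-\eta}\quad\text{and}\quad f''(\theta)\|\theta\|^{3-\eta}
\quad\text{have finite positive limits as }\theta\to0 .
\end{equation}
Finally, let $\mathcal D$ be the full measure set of those $\alpha$ for which
$\inf_{q\geq2}\,q(\log q)^{11/10}\|q\alpha\|>0$.

\begin{theorem}\label{main}
If $\alpha\in\mathcal D$ and $0<\eta<1/2$, then the skew product \eqref{skew} is
$K$ and is not Bernoulli.
\end{theorem}

This contains \cite[Theorem 1]{KRV}, which assumes $\eta<1/100$ and also
prescribes the asymptotics of $f'$. The smooth area preserving flows on $\T^2$
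with one highly degenerate fixed point considered there are isomorphic to
special flows of this kind (see \cite{Koc} and \cite[Section 1.1]{KRV}). For
these flows, $T$ is a volume preserving diffeomorphism of $\T^4$.

The $K$ property is due to Katok \cite{Kat}, and is quoted from there in
\cite{KRV}. For completeness we prove it in the Appendix. The body of the paper
shows that $T$ is not Bernoulli.

\subsection{Some Remarks on the Two Proofs}

The geometry we use comes from \cite{KRV}. Pairs of points are sorted
dyadically by their horizontal distance. The Diophantine condition forces two
orbits which are close at two nearby times to cross the roof equally often in
between. Convexity of the Birkhoff sums of $f$, a tool going back to
\cite{Koc}, then produces a shear too large for the fluctuations of $\vphi$ to
cancel. These steps correspond to Section~4 and Lemmas 5.3, 6.1 and 7.3 of the
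arXiv version of \cite{KRV}. We prove from scratch the forms of them that we
need.

The difference lies in how the Bernoulli property is used. In \cite{KRV} the
very weak Bernoulli condition is refuted. This takes a generating partition of
product form, an entropy argument to identify its past, and estimates along
individual orbits which hold at all scales at once. We compare self-joinings
instead. A self-joining is stationary, so each scale can be treated separately
and estimates in expectation are enough. As a result we need no symbolic
coding, generator or entropy formula, no Denjoy--Koksma inequality, and no
almost sure growth rates for the Birkhoff sums of $f'$ or the fluctuations of
$\vphi$. Nor do we have to control how close two given orbits can come.

The resampling in Section~\ref{joinings} is the classical noise operator; see
\cite{BKS} and \cite[Chapter 8]{OD}. Restricting joinings by means of shear is
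an idea of Ratner \cite{Rat}. Playing a deformation of a Bernoulli shift against
a rigidity property is in the spirit of Popa \cite{Pop}. We have not seen the
resampling joinings used before to distinguish $K$ from Bernoulli.

\subsection{Plan of the paper}

Section~\ref{prelim} fixes notation. In Section~\ref{joinings} we state
Theorem~\ref{rigid}, on the self-joinings of $T$, and deduce Theorem~\ref{main}.
Section~\ref{proof} proves Theorem~\ref{rigid}, apart from a lemma on the roof
function which is proved in Section~\ref{growth}.

\section{Kochergin special flows and a variance estimate}\label{prelim}

Put $\ve=(1-2\eta)/20$, so that $1-\eta=\frac12+10\ve$. By \eqref{roof}, $f$ is
integrable and $\inf f>0$. Beyond this, all we use about $f$ and $\alpha$ is
that, for some $c,C>0$,
\begin{align}
f''(\theta)&\geq c\|\theta\|^{-3+\eta}-C &&(\theta\in\T\setminus\{0\}),
\label{convex}\\
\|q\alpha\|&\geq c|q|^{-1-\ve} &&(q\in\Z\setminus\{0\}).\label{dio}
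\end{align}
Constants in $O(\cdot)$, and thresholds implied by the word ``large'', depend
only on $A,\vphi,f,\alpha$.

\subsection{Special flows}

Define $f_r$ for $r\in\Z$ by $f_0=0$ and
$f_{r+1}(\theta)=f_r(\theta)+f(\theta+r\alpha)$. The flow acts on
$M=\{(\theta,s):\theta\in\T\setminus\Z\alpha,\ 0\leq s<f(\theta)\}$ by
\[
K_t(\theta,s)=(\theta+r\alpha,\ s+t-f_r(\theta)),\qquad
\text{where } f_r(\theta)\leq s+t<f_{r+1}(\theta).
\]
Here $|r|\leq1+|t|/\inf f$. The flow preserves the normalized area $\nu$ and is
ergodic.

The skew product $T$ acts on $X=\T^2\times M$ and preserves
$\mu=\lambda\times\nu$. We always write points of $X$ as $z=(x,\theta,s)$ and
$z'=(x',\theta',s')$, and call $s$ the \emph{height} of $z$. For $m\geq0$ put
$\vphi_m=\sum_{0\leq i<m}\vphi\circ A^i$. Then
\begin{equation}\label{iterate}
T^mz=\big(A^mx,\ \theta+r\alpha,\ s+\vphi_m(x)-f_r(\theta)\big),
\end{equation}
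where $r=r_m(z)$ is the signed number of roof crossings. With
$D=1+\max|\vphi|/\inf f$ we have
\begin{equation}\label{cocycle}
r_{m+n}(z)=r_m(z)+r_n(T^mz),\qquad |r_m(z)|\leq Dm .
\end{equation}

\subsection{Birkhoff sums of the cocycle}

If $\chi$ is a non-trivial character of $\T^2$, then the characters
$\chi\circ A^i$ are distinct, because $A$ is hyperbolic. Hence they are
orthonormal. The Fourier series of $\vphi$ converges absolutely, so
\begin{equation}\label{variance}
\|\vphi_m-m\bar\vphi\|_{L^2(\lambda)}
\leq\sqrt m\sum_{\chi\neq1}|\hat\vphi(\chi)|=O(\sqrt m).
\end{equation}

\section{Self-joinings and a theorem which implies Theorem \ref{main}}
\label{joinings}

A \emph{self-joining} of $(X,\mu,T)$ is a probability measure on $X\times X$
which is invariant under $S=T\times T$ and has both marginals equal to $\mu$.

\subsection{Resampling a Bernoulli Shift}

\begin{lemma}\label{noise}
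Every Bernoulli automorphism of a space $(X,\mu)$ has ergodic self-joinings
$\rho_p$, $0<p<1$, such that for every $g\in L^2(\mu)$ the quantity
$\mathcal E_p(g)=\int|g(z)-g(z')|^2\,d\rho_p$ satisfies
\begin{enumerate}[\upshape(a)]
\item $\mathcal E_p(g)\to0$ as $p\to0$;
\item $\mathcal E_p(g)\geq2p\big(\int|g|^2d\mu-|\int g\,d\mu|^2\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the automorphism is the shift on $(\Lambda^\Z,\pi^\Z)$, for a
standard probability space $(\Lambda,\pi)$. Draw $z$ from $\pi^\Z$. Obtain $z'$
by replacing each coordinate of $z$, independently with probability $p$, by a
fresh sample from $\pi$. The pairs $(z_i,z_i')$ are i.i.d., so the law $\rho_p$
of $(z,z')$ is an ergodic self-joining.

Let $e_0=1,e_1,\dots$ be a real orthonormal basis of $L^2(\pi)$. The products
$e_J(z)=\prod_ie_{J_i}(z_i)$, where $J=(J_i)_{i\in\Z}$ has a finite number $|J|$
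of non-zero entries, form an orthonormal basis of $L^2(\mu)$. By independence,
$\int e_J(z)e_{J'}(z')\,d\rho_p$ equals $(1-p)^{|J|}$ if $J=J'$, and $0$
otherwise. Therefore
\[
\mathcal E_p(g)=2\sum_J\big(1-(1-p)^{|J|}\big)\,|\langle g,e_J\rangle|^2 .
\]
Dominated convergence gives (a). Since $1-(1-p)^{|J|}\geq p$ for $J\neq0$, we
also get (b).
\end{proof}

\subsection{A rigidity result which implies Theorem \ref{main}}

We return to the skew product. The next theorem says that a self-joining cannot
make $\theta$ and $\theta'$ very close with high probability unless it sometimes
makes them equal.

\begin{theorem}\label{rigid}
There is $\xi>0$ such that every self-joining $\rho$ of $T$ satisfies
\[
\rho\big(0<\|\theta-\theta'\|\leq\xi\big)\leq1/2 .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
For the $K$ property see \cite{Kat} or the Appendix. Suppose that $T$ is
Bernoulli. Take $\rho_p$ from Lemma~\ref{noise} and put
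$g_q(z)=e^{2\pi iq\theta}$. By (a) applied to $g_1$, we can fix $p>0$ with
$\rho_p(\|\theta-\theta'\|\leq\xi)>1/2$. Theorem~\ref{rigid} then gives
$\rho_p(\theta=\theta')>0$. So the $S$-invariant set
$\{\theta-\theta'\in\Z\alpha\}$ has positive measure, and by ergodicity it has
full measure.

Let $q\to\infty$ along a sequence with $\|q\alpha\|\to0$. On this set
$g_q(z)-g_q(z')\to0$ pointwise, so $\mathcal E_p(g_q)\to0$. On the other hand
$\int g_q\,d\mu\to0$ by the Riemann--Lebesgue lemma, because $\theta$ has
density $f/\int f$. Thus (b) gives $\liminf\mathcal E_p(g_q)\geq2p>0$, a
contradiction.
\end{proof}

\section{Outline and proof of Theorem \ref{rigid}}\label{proof}

\subsection{The Idea, and Some Notation}

Take a pair of points at horizontal distance slightly less than $1/N$, and
suppose that it is equally close $m<N$ steps later. Then both points have
crossed the roof the same number $r$ of times. The difference
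$f_r(\theta)-f_r(\theta')$ is typically of size about $N^{1-\eta}$, and it has to
be cancelled by $\vphi_m(x)-\vphi_m(x')$, which is typically at most about
$N^{1/2}$. So such returns are rare. A set to which returns are rare has small
measure, and the bounds we get are summable over dyadic $N$.

To make this precise, let $L$ be a positive integer and put
\[
G=\{z\in X:\ s\leq L,\ \text{and } r_m(z)\neq0\text{ for all }m\geq L\}.
\]
If $r_m(z)=0$ then $|\vphi_m(x)|<f(\theta)$. Since $\bar\vphi\neq0$, the ergodic
theorem gives $|\vphi_m|\to\infty$ almost everywhere. So $\mu(G)\to1$ as
$L\to\infty$, and we fix $L$ with $\mu(G)\geq7/8$. By \eqref{cocycle}, two visits
of an orbit to $G$ with the same value of $r_m$ are less than $L$ steps apart.
Hence
\begin{equation}\label{mult}
\#\{m\geq0:\ T^mz\in G,\ r_m(z)=r\}\leq L\qquad(z\in X,\ r\in\Z).
\end{equation}
For positive integers $N$ define
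\[
E_N=\big\{(z,z')\in G\times G:\
\tfrac14N^{-1-2\ve}\leq\|\theta-\theta'\|\leq N^{-1-2\ve}\big\}.
\]

\subsection{An estimate at one scale which implies Theorem \ref{rigid}}

\begin{proposition}\label{scale}
We have $\rho(E_N)=O(N^{-\ve/2})$, uniformly over all self-joinings $\rho$ of
$T$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $\xi=2^{-(1+2\ve)k_0}$. Since $2^{1+2\ve}<4$, every pair in $G\times G$ with
$0<\|\theta-\theta'\|\leq\xi$ lies in $E_{2^k}$ for some $k\geq k_0$. So
\[
\rho\big(0<\|\theta-\theta'\|\leq\xi\big)
\leq2\mu(X\setminus G)+\sum_{k\geq k_0}\rho(E_{2^k})
\leq\tfrac14+O(2^{-k_0\ve/2}),
\]
which is at most $1/2$ if the integer $k_0$ is large.
\end{proof}

\subsection{Counting returns; proof of Proposition \ref{scale}}

The shear is supplied by the following lemma, proved in Section~\ref{growth}.

\begin{lemma}\label{shear}
For each integer $r\neq0$ there is a set $B_r\subset\T$ with
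$\lambda(B_r)=O(|r|^{-\ve})$ such that, whenever $\theta\notin B_r$ and
$\|\theta-\theta'\|\leq|r|^{-1-\ve}$,
\[
|f_r(\theta)-f_r(\theta')|\geq|r|^{2-\eta-4\ve}\,\|\theta-\theta'\| .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{scale}]
We may assume that $N$ is large. Write $E=E_N$. Suppose that $0\leq m<N$ and
that both $(z,z')$ and $S^m(z,z')$ lie in $E$. Put $r=r_m(z)$ and $r'=r_m(z')$.
We claim that at least one of the following holds:
\begin{enumerate}[(i)]
\item $|r|\leq N^{1-\ve}$;
\item $r\neq0$ and $\theta\in B_r$;
\item $|\vphi_m(x)-\vphi_m(x')|\geq N^{1/2+\ve}$.
\end{enumerate}
Indeed, both $\theta-\theta'$ and $\theta-\theta'+(r-r')\alpha$ are within
$N^{-1-2\ve}$ of $0$, so $\|(r-r')\alpha\|\leq2N^{-1-2\ve}$. As
$|r-r'|\leq2DN$, \eqref{dio} forces $r=r'$. The heights of $z,z',T^mz,T^mz'$ lie
in $[0,L]$, so \eqref{iterate} gives
\[
|\vphi_m(x)-\vphi_m(x')|\geq|f_r(\theta)-f_r(\theta')|-2L .
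\]
Suppose that (i) and (ii) fail. Since
$\|\theta-\theta'\|\leq(DN)^{-1-\ve}\leq|r|^{-1-\ve}$, Lemma~\ref{shear} yields
\[
|f_r(\theta)-f_r(\theta')|
\geq\tfrac14N^{(1-\ve)(2-\eta-4\ve)-1-2\ve}
\geq\tfrac14N^{1-\eta-8\ve}=\tfrac14N^{1/2+2\ve}.
\]
So (iii) holds, and the claim is proved.

By the claim and \eqref{mult}, the number of $m\in[0,N)$ for which a given pair
$(z,z')\in E$ satisfies $S^m(z,z')\in E$ is at most
\[
L(2N^{1-\ve}+1)\ +\ L\sum_{0<|r|\leq DN}\one_{B_r}(\theta)\ +\
\#\{0\leq m<N:\text{(iii) holds}\}.
\]
We integrate this over $E$ with respect to $\rho$. Heights are bounded on $G$,
so $\mu(G\cap\{\theta\in B_r\})=O(|r|^{-\ve})$, and the second term contributes
$O(N^{1-\ve})$. By \eqref{variance} and the triangle inequality,
$\vphi_m(x)-\vphi_m(x')$ has norm $O(\sqrt N)$ in $L^2(\rho)$. By Chebyshev's
inequality the third term therefore contributes $O(N^{1-2\ve})$. Altogether
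\[
\sum_{m=0}^{N-1}\rho(E\cap S^{-m}E)=O(N^{1-\ve}).
\]
The Cauchy--Schwarz inequality and the invariance of $\rho$ now give
\[
N^2\rho(E)^2\leq\int\Big(\sum_{n=0}^{N-1}\one_E\circ S^n\Big)^2d\rho
\leq2N\sum_{m=0}^{N-1}\rho(E\cap S^{-m}E)=O(N^{2-\ve}).\qedhere
\]
\end{proof}

\section{Convexity of the Birkhoff sums, proof of Lemma \ref{shear}}
\label{growth}

We have $f_{-r}(\theta)=-f_r(\theta-r\alpha)$, and we may take $B_r=\T$ for
finitely many $r$. So assume that $r$ is positive and large.

By Dirichlet's theorem there are coprime integers $a,q$ with $1\leq q\leq r$ and
$|q\alpha-a|\leq1/r$. By \eqref{dio}, $q\geq(cr)^{1/(1+\ve)}\geq2r^{1-\ve}$. For
any $\theta$, the points $\theta+i\alpha$, $0\leq i<q$, are within $1/q$ of the
equally spaced points $\theta+ia/q$. So one of them is within
$2/q\leq r^{-1+\ve}$ of $0$. By \eqref{convex},
\[
f_r''\geq c\,r^{(1-\ve)(3-\eta)}-Cr\geq r^{3-\eta-3\ve}
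\]
on each of the $r$ open arcs into which the singularities
$0,-\alpha,\dots,-(r-1)\alpha$ of $f_r$ cut $\T$. Hence the part of each arc
where $|f_r'|<r^{2-\eta-4\ve}$ is an interval, possibly empty, of length at most
$2r^{-1-\ve}$.

Let $B_r$ be the set of points at distance at most $r^{-1-\ve}$ from one of these
$r$ intervals or one of the $r$ singularities. Then
$\lambda(B_r)\leq6r^{-\ve}$. If $\theta\notin B_r$ and
$\|\theta-\theta'\|\leq r^{-1-\ve}$, then on the short arc from $\theta$ to
$\theta'$ the function $f_r$ is differentiable, with
$|f_r'|\geq r^{2-\eta-4\ve}$. The lemma follows from the mean value theorem.\qed

\section*{Appendix: Proof of the $K$ property}

The result is Katok's \cite{Kat}, and the method is the usual one of stable and
unstable quadrilaterals, which goes back to Brin \cite{Bri}. We use two
classical facts about an automorphism $T$ of a Lebesgue space \cite{RS,Rok}.
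First, for a finite partition $P$, the tails
$\bigcap_n\bigvee_{j\geq n}T^{-j}P$ and $\bigcap_n\bigvee_{j\geq n}T^{j}P$ agree
modulo null sets. Second, $T$ is $K$ if these tails are trivial for every member
of an increasing sequence of finite partitions which generates the
$\sigma$-algebra.

Below, $u$ denotes an unstable and $v$ a stable vector of $A$. Define a
continuous $1$-form $\omega$ on $\T^2$ by
\[
\omega_x(u)=\sum_{n<0}d(\vphi\circ A^n)_x(u),\qquad
\omega_x(v)=-\sum_{n\geq0}d(\vphi\circ A^n)_x(v).
\]
Both series converge geometrically, and $A^*\omega-\omega=d\vphi$. The
coefficients of $\omega$ have zero mean, being sums of derivatives. For
$w\in\R^2$ put
\[
\tau(x,w)=\int_0^1\omega_{x+tw}(w)\,dt,\qquad
H_w(x,y)=(x+w,K_{\tau(x,w)}y).
\]
Each $H_w$ preserves $\mu$. Also $TH_w=H_{Aw}T$, because
$\tau(Ax,Aw)-\tau(x,w)=\vphi(x+w)-\vphi(x)$.

\paragraph{Tail sets are invariant under $H_u$ and $H_v$.}
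Call the product of a square in $\T^2$ and a rectangle in $M$ a \emph{box}.
Countably many boxes generate the $\sigma$-algebra. So it suffices to show that
$\mu(F)\in\{0,1\}$ whenever $F$ is a tail set of a partition $P$ generated by
finitely many boxes. Since $\tau(x,w)=O(|w|)$, the map $H_w$ moves a point out of
a box only if the point is within $O(|w|)$ of its boundary. As $H_w$ preserves
$\mu$, the set of $z$ such that $P$ separates $z$ from $H_wz$ has measure at most
$C_P|w|$. For every $n$, the set $F$ is determined modulo null sets by the atoms
containing $T^jz$, $j\geq n$. Since $T^jH_v=H_{A^jv}T^j$, we get
\[
\mu(F\triangle H_v^{-1}F)\leq C_P\sum_{j\geq n}|A^jv|\longrightarrow0
\qquad(n\to\infty).
\]
So $F$ is $H_v$-invariant. The other tail shows that it is $H_u$-invariant.

\paragraph{Some quadrilateral does not close.}
Let $\kappa(x,u,v)$ be the integral of $\omega$ around the parallelogram with
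vertices $x$, $x+u$, $x+u+v$, $x+v$. Suppose that $\kappa\equiv0$. Then the
integrals of $\omega$ from $0$ to $u+v$ via $u$ and via $v$ agree, and define
$\psi\in C^1(\R^2)$ with $d\psi=\omega$. For $w\in\Z^2$ the function
$\psi(x+w)-\psi(x)=\tau(x,w)$ has zero differential and zero mean, so it
vanishes. Thus $\psi$ descends to $\T^2$. Now $d(\psi\circ A-\psi)=d\vphi$, so
$\psi$ solves \eqref{cob}, contrary to our assumption. Hence the open set $U$ of
those $x$ with $\kappa(x,\cdot,\cdot)\not\equiv0$ is non-empty.

\paragraph{Conclusion.}
The set $F$ is invariant under
$H_{-v}H_{-u}H_vH_u:(x,y)\mapsto(x,K_{\kappa(x,u,v)}y)$. Let $F_x\subset M$ be
its slice over $x$, and let $\Gamma_x=\{t:\nu(K_tF_x\triangle F_x)=0\}$, a closed
subgroup of $\R$. For almost every $x$, this group contains $\kappa(x,u,v)$ for a
countable dense set of $(u,v)$, and so by continuity for all $(u,v)$. These
values form an interval containing $0$, which is non-degenerate if $x\in U$. So
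for almost every $x\in U$ we have $\Gamma_x=\R$, and $\nu(F_x)\in\{0,1\}$ by
ergodicity of the flow. Finally, the function $x\mapsto\nu(F_x)$ is invariant
modulo null sets under translation by every $u$ and every $v$, so it is almost
everywhere constant. Hence $\mu(F)\in\{0,1\}$.\qed

\end{document}
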